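\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Lev}{\mathcal L}
\numberwithin{equation}{section}
\title[The Levi criterion]{Necessity of the Levi criterion for uniqueness of conformal Gauduchon metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
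Yin proved that Gauduchon metrics on a connected noncompact complex manifold
are unique up to scaling in every Hermitian conformal class, provided that no
function bounded from above has a positive Levi eigenvalue at every point.
The converse was obtained for manifolds with at least two ends and for Lie
groups. We prove the converse for all manifolds of dimension at least three,
and for all surfaces which are proper open subsets of another surface.
In every dimension $n\geq2$, with no assumption on the ends, the same Levi
condition is equivalent to the Liouville property for positive solutions of
all complex Laplace equations. For $n\geq3$ it is also equivalent to the
Liouville property for bounded solutions. As an application, the total space
of a holomorphic vector bundle over a compact manifold has uniqueness in every
conformal class exactly when the bundle is a pseudoeffective line bundle.
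\end{abstract}
\maketitle

\section{Introduction}
Throughout the paper, $M$ is a connected noncompact complex manifold of
dimension $n\geq2$. Hermitian metrics are smooth and are written as positive
$(1,1)$-forms. They need not be complete. A metric $\omega$ is
\emph{Gauduchon} if $\ddbar\omega^{n-1}=0$.

On a compact connected manifold, each conformal class has exactly one
Gauduchon metric up to a constant factor \cite{Gauduchon}. Yin \cite{Yin}
showed that existence persists on $M$, and related uniqueness to the operators
\[
L_\alpha f=\tr_\alpha(\ii\ddbar f),\qquad P_\alpha=-L_\alpha .
\]
The operator $P_\alpha$ is \emph{critical} if every smooth $u>0$ with
$P_\alpha u\geq0$ is constant, and \emph{subcritical} otherwise.
Following \cite{Yin}, a function has a \emph{positive Levi direction} at a
point if its Levi form has a positive eigenvalue there. Consider the
following properties of $M$.
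\begin{enumerate}
\item No smooth real function bounded from above has a positive Levi
direction at every point.
\item All the operators $P_\alpha$ are critical.
\item In each Hermitian conformal class, the Gauduchon metric is unique up to
scaling.
\item For each metric $\alpha$, all positive solutions of $L_\alpha u=0$ are
constant.
\item For each metric $\alpha$, all bounded solutions of $L_\alpha u=0$ are
constant.
\end{enumerate}
By \cite[Theorem~1.2]{Yin}, (1) and (2) are equivalent and imply (3) and (4).
Clearly (4) implies (5). Yin derived (1) from either of (3) and (4) when $M$
has at least two ends, and also when $M$ is a Lie group
\cite[Theorems~1.2 and 1.3]{Yin}. Stein manifolds and
$\Tot(\mathcal O_{\PP^1}(1)^{\oplus2})$ were treated there by explicit
formulas. We know of no other results in this direction. Our main theorem
removes the assumption on the ends.

\begin{theorem}[Levi criterion]\label{thm:main}
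If $n\geq3$, then conditions (1)--(5) are all equivalent.
If $n=2$, then (1), (2) and (4) are equivalent. They are also equivalent to
(3) when $M$ is biholomorphic to a proper open subset of a connected complex
surface.
\end{theorem}

Two implications remain open, both for surfaces. We do not prove
(3)$\Rightarrow$(1) for an arbitrary surface with one end, and we do not
prove (5)$\Rightarrow$(1) when $n=2$.

With two ends, Yin's argument applies to each subcritical metric separately.
This is impossible with one end. The Euclidean metric of $\C^n$ is
subcritical, yet its positive harmonic functions are constant and its
conformal class has a unique Gauduchon metric up to scaling. The metric must
therefore be changed. It suffices to change it near a small set, and the
resulting spaces of solutions have infinite dimension. By a \emph{ray} we mean
the set $\gamma([0,\infty))$, where $\gamma:(-1,\infty)\to M$ is a smooth
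embedding which is proper on $[0,\infty)$. Rays exist; one may use a
minimizing geodesic of a complete Riemannian metric.

\begin{theorem}[Changes near small sets]\label{thm:local}
Let $P_{\alpha_0}$ be subcritical.
\begin{enumerate}
\item[(a)] Let $V$ be an open neighborhood of a ray. There is a metric
$\alpha$, equal to $\alpha_0$ outside $V$, such that $L_\alpha u=0$ has
infinitely many linearly independent positive solutions.
\item[(b)] Let $n\geq3$. There is a closed set $Z\subset M$ of Hausdorff
dimension less than three with the following property. For every open
$V\supset Z$ there is a metric $\alpha$, equal to $\alpha_0$ outside $V$, such
that $L_\alpha u=0$ has a nonconstant bounded solution, and such that $\alpha$
is conformal to Gauduchon metrics $\omega_1,\omega_2,\ldots$ whose powers
$\omega_j^{n-1}$ are linearly independent.
\end{enumerate}
\end{theorem}

The criterion settles the uniqueness problem on vector bundles. The
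semipositive line bundles of \cite[Corollary~6.15]{Yin} and the rank two
bundle of \cite[Example~6.16]{Yin} are special cases of the next result.

\begin{theorem}[Vector bundles]\label{thm:bundles}
Let $\mathcal E$ be a holomorphic vector bundle of positive rank over a
compact connected complex manifold of positive dimension. Its total space
satisfies (3) if and only if $\mathcal E$ is a pseudoeffective line bundle.
\end{theorem}

In the proof of Theorem~\ref{thm:local}(b), distinct ends are replaced by
semipositive $(n-1,n-1)$-forms with disjoint supports and nonzero flux at
infinity. This step is modeled on Grigor'yan's use of disjoint massive sets to
produce harmonic functions \cite{Grigoryan}. The main task is to find such
forms in arbitrarily thin neighborhoods of one set of small dimension. We
build them from Green currents of discs, which are familiar from the study of
hulls \cite{DS}, and we iterate these currents as in the theory of analytic
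martingales \cite{BS}. The additional device is to stop each disc on a Cantor
set which has small dimension but carries almost all the harmonic measure.

Section~\ref{sec:prelim} fixes notation and discusses negligible sets.
Section~\ref{sec:flux} turns forms with nonzero flux into solutions, and
Section~\ref{sec:thin} constructs these forms and proves
Theorem~\ref{thm:local}(b). Part (a) is proved in Section~\ref{sec:positive}.
Section~\ref{sec:surfaces} deals with surfaces and completes the proof of
Theorem~\ref{thm:main}. The applications are in Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}
We fix an exhaustion $D_1\Subset D_2\Subset\cdots$ of $M$ by smooth domains.
Supports are closed in $M$, and $|\mu|$ is the mass of a positive measure
$\mu$. Put $d^c=\frac{\ii}{2\pi}(\bar\partial-\partial)$, so that
$dd^c\log|\zeta|=\delta_0$ on $\C$.

\subsection{Green functions}
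Given $\alpha$, write $L=L_\alpha$, $P=P_\alpha$ and $dV=\alpha^n/(n\pi)$.
With adjoints taken relative to $dV$,
\begin{equation}\label{eq:adjoint}
dd^cu\wedge\alpha^{n-1}=(Lu)\,dV,\qquad
dd^c(\rho\alpha^{n-1})=-(P^*\rho)\,dV .
\end{equation}
Hence, for $\rho>0$, the metric $\rho^{1/(n-1)}\alpha$ is Gauduchon exactly
when $P^*\rho=0$. Every smooth positive definite $(n-1,n-1)$-form is the
$(n-1)$st power of a unique metric \cite{Michelsohn}.

We use the following facts from criticality theory; see \cite{Pinchover} and
\cite[Section~2]{Yin}. The operator $P^*$ has a positive solution on $M$, so
the comparison principle on $D_k$ holds for $P^*$ as well as for $P$. Let
$G_k$ be the Dirichlet Green function of $P$ on $D_k$. If $P$ is subcritical,
then $G_k$ increases to a Green function $G$, which is continuous off the
diagonal. In this case we write
\[
G\tau(x)=\int G(x,y)\tau(y)\,dV(y),\qquad
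G^*\tau(y)=\int G(x,y)\tau(x)\,dV(x),
\]
and similarly for $G_k$. If $\tau\geq0$ is smooth and one of these potentials
is finite at a point, then Harnack's inequality shows that it is smooth and
solves $Pu=\tau$ or $P^*u=\tau$, respectively.

For $\phi\in C_c^\infty(M)$, the potential $G\phi$ is bounded
\cite[Lemma~4.1]{Yin}. By Fubini's theorem, $G^*\tau$ is therefore finite for
every smooth integrable $\tau$. Summing potentials with small coefficients, as
in the proof of \cite[Lemma~4.2]{Yin}, gives
\begin{equation}\label{eq:f0}
f_0\in C^\infty(M),\qquad 0<f_0\leq1,\qquad Lf_0>0\ \text{ on }M.
\end{equation}

The next lemma is a form of the Riesz decomposition.
\begin{lemma}\label{lem:riesz}
Let $P$ be subcritical, and let $(Q,H)$ be $(P,G)$ or $(P^*,G^*)$. Suppose that
$\tau\geq0$ is smooth and $H\tau$ is finite. If $u$ is smooth,
$0\leq u\leq H\tau$ and $Qu\geq0$, then $u=H(Qu)$.
\end{lemma}
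\begin{proof}
The functions $u-H_k(Qu)$ and $H\tau-H_k\tau$ are annihilated by $Q$ on $D_k$.
Their boundary values are $u$ and $H\tau$. Thus
$0\leq u-H_k(Qu)\leq H\tau-H_k\tau$, and the last term tends to zero.
\end{proof}

We fix a smooth concave nondecreasing function $\vartheta:[0,\infty)\to[0,1]$
with $\vartheta(t)\leq t$, and with $\vartheta(t)=1$ for $t\geq2$. If $u\geq0$
and $Pu\geq0$, then $P\vartheta(u)\geq0$.

\subsection{Negligible sets}
\begin{definition}
A closed set $Z\subset M$ is \emph{negligible} if, for every open $U\supset Z$
and every continuous $W\geq0$ on $M$, there is a smooth $\eta:M\to[0,1]$,
supported in $U$ and equal to one near $Z$, such that
\[
\int_M W\big(\eta+|d\eta|+|dd^c\eta|\big)\,dV<1 .
\]
Since $W$ is arbitrary, the metric used here does not matter.
\end{definition}

\begin{lemma}\label{lem:negligible}
A closed set $Z$ is negligible if its compact subsets have upper box dimension
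less than $2n-2$. It is also negligible if it lies in a hyperplane $\{w=0\}$
of a holomorphic chart.
\end{lemma}
\begin{proof}
Let $A$ be a compact subset of $Z$ lying in a chart. In the first case, let
$\eta_r$ be the indicator function of the $2r$-neighborhood of $A$, mollified
at scale $r$. Its derivatives of order at most two are $O(r^{-2})$, and its
support has volume $o(r^2)$.

In the second case, let $\eta_m=\theta(m^{-1}\log|w|)$, where
$\theta:\R\to[0,1]$ is smooth, equals one on $(-\infty,-2]$, and vanishes on
$[-1,\infty)$. Then $|d\eta_m|\leq C(m|w|)^{-1}$ and
$|dd^c\eta_m|\leq C(m|w|)^{-2}$, and both vanish unless
$e^{-2m}\leq|w|\leq e^{-m}$.

In both cases the cutoffs equal one near $A$, and they tend to zero in
$L^1_{\rm loc}$ together with their images under $d$ and $dd^c$. Take a locally
finite partition of unity $(\xi_i)$ with small compact supports. Let $\eta_i$
be such a cutoff for $Z\cap\supp\xi_i$, or zero if this set is empty. Fix a
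smooth $\xi:M\to[0,1]$ supported in $U$ and equal to one near $Z$. The
$\eta_i$ can be chosen so that the $i$th term of
$\eta=\xi\sum_{i\geq1}\xi_i\eta_i$ contributes less than $2^{-i}$ to the
integral.
\end{proof}

\begin{lemma}\label{lem:small}
Let $P=P_{\alpha_0}$ be subcritical and let $Z\neq\varnothing$ be negligible.
\begin{enumerate}
\item[(i)] For every open $U\supset Z$ and every $\varepsilon>0$, there is a
smooth $v\geq0$ with $Pv\geq0$, such that $v\geq1$ near $Z$ and
$v\leq\varepsilon$ outside $U$.
\item[(ii)] There is an open set $V_0\supset Z$ such that $P_\alpha$ is
subcritical for every metric $\alpha$ conformal to $\alpha_0$ outside $V_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A negligible set has measure zero, so we may assume $U\neq M$. Choose an open
$U'\supset Z$ with $\overline{U'}\subset U$. If $y$ lies in a ball $B\Subset U$,
the maximum principle gives $G(x,y)\leq\max_{\partial B}G(\cdot,y)$ for
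$x\notin B$. So there is a continuous $W\geq0$ on $M$ with $G(x,y)\leq W(y)$
whenever $x\notin U$ and $y\in\overline{U'}$.

Take a cutoff $\eta$, supported in $U'$ and equal to one near $Z$, with
$\int W|P\eta|\,dV<\varepsilon$. Choose a smooth $\tau\geq|P\eta|$, supported
in $U'$, with $\int W\tau\,dV<\varepsilon$. Then $v=\eta+G\tau$ satisfies (i).

For (ii), take $\varepsilon=1/4$ and let $V_0$ be the interior of
$\{v\geq1\}$. The function $s=1+\vartheta(2v)$ equals $2$ on $V_0$ and is at
most $3/2$ outside $U$. On $V_0$ we have $P_\alpha s=0$. Elsewhere $P_\alpha s$
is a positive multiple of $P_{\alpha_0}s\geq0$.
\end{proof}

\section{Forms with nonzero flux}\label{sec:flux}
The following forms take the place of the ends of $M$.

\begin{definition}
Let $\Theta$ be a smooth semipositive $(n-1,n-1)$-form with
$\int_M|dd^c\Theta|<\infty$. Its \emph{flux} is $\int_Mdd^c\Theta$. We call
$\Theta$ \emph{incoming} if the flux is positive, and \emph{outgoing} if it is
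negative.
\end{definition}
By Stokes' theorem, a change of $\Theta$ on a compact set preserves the flux.

\begin{proposition}\label{prop:incoming}
Let $P_\alpha$ be subcritical. Let $\chi_1,\chi_2,\ldots\geq0$ be smooth
functions with pairwise disjoint supports, such that each $\chi_j\alpha^{n-1}$
is incoming. Then $P_\alpha^*\rho=0$ has linearly independent positive
solutions $\rho_1,\rho_2,\ldots$.
\end{proposition}
\begin{proof}
Put $\sigma_j=-P^*\chi_j$. By \eqref{eq:adjoint}, $\sigma_j$ is integrable and
$\int\sigma_j\,dV>0$. Define
\[
\rho_j=\chi_j+G^*\sigma_j .
\]
Then $P^*\rho_j=0$. Moreover $\rho_j$ is the limit of $\chi_j+G_k^*\sigma_j$,
which solves the adjoint equation on $D_k$ with boundary values
$\chi_j\geq0$. So $\rho_j\geq0$, and $\rho_j$ is either positive or
identically zero.

Suppose that $\rho_j=0$. Take a nonzero $\phi\geq0$ in $C_c^\infty(M)$ and put
$u_m=\vartheta(mG\phi)$. Then $0\leq u_m\leq1$, $Pu_m\geq0$, and $u_m\to1$
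pointwise. Lemma~\ref{lem:riesz} gives $u_m=G(Pu_m)$. Since
$\int u_m|\sigma_j|\,dV<\infty$, Fubini's theorem yields
\[
\int u_m\sigma_j\,dV=\int(Pu_m)\,G^*\sigma_j\,dV
=-\int\chi_jPu_m\,dV\leq0 .
\]
In the limit this contradicts $\int\sigma_j\,dV>0$. Thus $\rho_j>0$.

Now let $\sum c_i\rho_i=0$ be a finite relation. Choose a smooth integrable
$\tau\geq\sum|c_i\sigma_i|$. The supports of the $\chi_i$ are disjoint, so
\[
|c_j|\chi_j\leq\Big|\sum_ic_i\chi_i\Big|
=\Big|G^*\sum_ic_i\sigma_i\Big|\leq G^*\tau .
\]
Hence $0\leq|c_j|\rho_j\leq G^*(2\tau)$. Lemma~\ref{lem:riesz} gives
$|c_j|\rho_j=0$, so $c_j=0$.
\end{proof}

\begin{proposition}\label{prop:outgoing}
Let $\chi_1,\chi_2\geq0$ be smooth functions with disjoint supports, such that
$\chi_1\alpha^{n-1}$ and $\chi_2\alpha^{n-1}$ are outgoing. Then
$L_\alpha h=0$ has a nonconstant bounded solution.
\end{proposition}
\begin{proof}
Take a smooth $\xi:M\to[0,1]$ equal to one near $\supp\chi_1$ and to zero near
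$\supp\chi_2$. Solve $Lh_k=0$ on $D_k$ with boundary values $\xi$. Let
$(u,\chi)$ be $(1-h_k,\chi_1)$ or $(h_k,\chi_2)$. Then $u\geq0$, $Lu=0$, and
$u$ vanishes on the part of $\partial D_k$ near $\supp\chi$. The outward
derivative of $u$ is nonpositive on that part. Stokes' theorem gives
\[
\int_{D_k}u\,dd^c(\chi\alpha^{n-1})
=-\int_{\partial D_k}\chi\,d^cu\wedge\alpha^{n-1}\geq0 .
\]
A subsequence of $(h_k)$ converges locally uniformly to a solution $h$ with
$0\leq h\leq1$. By dominated convergence,
\[
\int(1-h)\,dd^c(\chi_1\alpha^{n-1})\geq0,\qquad
\int h\,dd^c(\chi_2\alpha^{n-1})\geq0 .
\]
Both fluxes are negative, so a constant $h$ would satisfy both $h\geq1$ and
$h\leq0$.
\end{proof}

Forms with disjoint supports can be absorbed into a single metric.
\begin{lemma}\label{lem:metric}
Let $\Theta_1,\Theta_2,\ldots$ be incoming or outgoing forms whose supports are
pairwise disjoint and locally finite. Let $\alpha_0$ be a metric. There are a
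metric $\alpha$, conformal to $\alpha_0$ outside $\bigcup_j\supp\Theta_j$, and
smooth functions $\chi_j\geq0$ with pairwise disjoint supports, such that
$\chi_j\alpha^{n-1}$ has integrable $dd^c$ and the same flux as $\Theta_j$.
\end{lemma}
\begin{proof}
Choose $\chi_j\geq0$ equal to one on $\supp\Theta_j$, with pairwise disjoint
and locally finite supports. Take a locally finite partition of unity
$(\xi_i)$ with compact supports, and numbers $\varepsilon_i>0$ with
\[
\varepsilon_i\sum_j\int|dd^c(\chi_j\xi_i\alpha_0^{n-1})|\leq2^{-i}.
\]
Put $e=\sum\varepsilon_i\xi_i>0$, and define $\alpha$ by
$\alpha^{n-1}=\sum_j\Theta_j+e\alpha_0^{n-1}$. Then
\[
\chi_j\alpha^{n-1}=\Theta_j+\sum_i\varepsilon_i\chi_j\xi_i\alpha_0^{n-1}.
\]
Each term of the last sum has compact support, hence zero flux, and the series
of their $dd^c$ converges in $L^1$.
\end{proof}

\begin{proposition}\label{prop:reduction}
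Let $P_{\alpha_0}$ be subcritical. Suppose that $Z$ is negligible and that each
neighborhood of $Z$ contains the support of an incoming form. Then for every
open $V\supset Z$ there is a metric $\alpha$, equal to $\alpha_0$ outside $V$,
which is conformal to infinitely many Gauduchon metrics with linearly
independent $(n-1)$st powers.

If each neighborhood of $Z$ also contains the support of an outgoing form,
then $\alpha$ can be chosen so that, in addition, $L_\alpha h=0$ has a
nonconstant bounded solution.
\end{proposition}
\begin{proof}
We may assume that $V$ lies in the set $V_0$ of Lemma~\ref{lem:small}. We
choose incoming forms $\Theta_j$ inductively, with
\[
\supp\Theta_j\subset V_j\setminus(Z\cup D_j),\qquad
V_j=V\setminus\bigcup_{i<j}\supp\Theta_i .
\]
The open set $V_j$ contains $Z$, so it contains the support of an incoming form
$\Theta$. There is a continuous $W$, depending on $\Theta$, such that
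\[
|dd^c(\eta\Theta)|\leq W\big(\eta+|d\eta|+|dd^c\eta|\big)\,dV
\]
for all smooth $\eta\geq0$. We can therefore choose a cutoff $\eta$, equal to
one near $Z$, for which $\int|dd^c(\eta\Theta)|$ is less than the absolute
value of the flux of $\Theta$. Then $(1-\eta)\Theta$ is incoming. Multiply it
by a nonnegative function which vanishes near $\overline{D_j}$ and equals one
outside a compact set. The result is $\Theta_j$. Under the second hypothesis,
the same argument lets us take $\Theta_1$ and $\Theta_2$ outgoing instead.

Let $\alpha$ be given by Lemma~\ref{lem:metric}. By Lemma~\ref{lem:small}(ii),
$P_\alpha$ is subcritical. Propositions~\ref{prop:incoming}
and~\ref{prop:outgoing} give the required solutions. Both conclusions depend
only on the conformal class of $\alpha$, so we may rescale $\alpha$ to equal
$\alpha_0$ outside $V$.
\end{proof}

\section{Forms supported near sets of small dimension}\label{sec:thin}
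We now verify the hypotheses of Proposition~\ref{prop:reduction} when $n\geq3$.

\begin{proposition}\label{prop:thin}
\leavevmode
\begin{enumerate}
\item[(i)] There is a closed set $Z\subset M$, whose compact subsets have upper
box dimension at most $3-1/(2n)$, such that each neighborhood of $Z$ contains
the support of an incoming form.
\item[(ii)] If some $P_{\alpha_0}$ is subcritical, the same statement holds for
outgoing forms.
\end{enumerate}
\end{proposition}

The forms will be occupation measures of a random motion which changes one
holomorphic coordinate at a time and stops that coordinate on a Cantor set.
The proof is written in terms of measures and uses no probability theory.

\subsection{A weight function and a Cantor set}
The first lemma is in the spirit of the subharmonic exhaustions of Greene and
Wu \cite{GW}.
\begin{lemma}\label{lem:weight}
There is a smooth $\psi:M\to(0,1]$ which tends to zero at infinity and has a
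positive Levi direction at every point of $M\setminus D_1$.
\end{lemma}
\begin{proof}
Fix any metric and a nonzero $\phi\geq0$ in $C_c^\infty(D_1)$. For large
$N_k$, the function $u_k=G_{k+1}(N_k\phi-1)$ has a positive minimum
$2\varepsilon_k$ on $\overline{D_k}$. It vanishes on $\partial D_{k+1}$, and
$Lu_k=1$ on $D_{k+1}\setminus D_1$. Let $\theta_k$ be smooth and convex, with
$\theta_k=0$ on $(-\infty,\varepsilon_k]$ and $\theta_k'>0$ on
$(\varepsilon_k,\infty)$.

Then $\psi_k=\theta_k(u_k)$ belongs to $C_c^\infty(D_{k+1})$, is nonnegative,
and is positive on $D_k$. Moreover $L\psi_k\geq0$ outside $D_1$, with strict
inequality on $D_k\setminus D_1$. Let $\psi$ be a sum of the $\psi_k$ with
positive coefficients, so small that $\psi\leq1$ and that the series converges
uniformly and in $C^\infty_{\rm loc}$. Then $L\psi>0$ outside $D_1$.
\end{proof}

\begin{lemma}\label{lem:cantor}
Let $0<d<1$ and $\varepsilon>0$. There is a compact subset $E$ of the unit
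circle, of upper box dimension at most $d$, such that the harmonic measure
$\omega_a$ of the domain $\{|\zeta|<2\}\setminus E$ satisfies
$\omega_a(E)\geq1-\varepsilon$ for all $|a|\leq1/2$.
\end{lemma}
\begin{proof}
Let $E'$ be a bi-Lipschitz copy, in the unit circle, of a self-similar Cantor
set of dimension $d$. Its natural probability measure gives mass $O(r^d)$ to
discs of radius $r$. The logarithmic potential $p$ of this measure is therefore
continuous, and $|p-\log^+|\zeta||\leq C$ on $\C$.

Put $E=\{\zeta:\zeta^N\in E'\}$ and $p_N(\zeta)=p(\zeta^N)/N$. The function
$p_N$ is continuous, harmonic off $E$, and within $C/N$ of $\log^+|\zeta|$.
The identity $p_N(a)=\int p_N\,d\omega_a$ gives
$\omega_a(\{|\zeta|=2\})\log2\leq2C/N$. It remains to take $N$ large.
\end{proof}

For such a set $E$ and $|a|\leq1/2$, let $\omega_a'$ be the restriction of
$\omega_a$ to $E$. The function
\[
g_a(\zeta)=\int\log|\zeta-e|\,d\omega_a(e)-\log|\zeta-a|
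\]
is the Green function of the domain with pole $a$, and it vanishes for
$|\zeta|>2$; see \cite[\S4.4]{Ransford}. Thus $g_a\geq0$ almost everywhere and
$dd^cg_a=\omega_a-\delta_a$. On the unit disc, $g_a$ dominates the Green
function of that disc. The measures $\omega_a$ and $\omega_a'$ depend weakly
continuously on $a$, and $a\mapsto g_a$ is continuous in $L^1$.

\subsection{Elementary currents}
Let $g\geq0$ be a compactly supported integrable function on $\C$, and let the
$m_k$ be compactly supported finite positive measures on $\C$. We write
\[
m_1\otimes\cdots\otimes m_{l-1}\otimes[g]\otimes m_{l+1}\otimes\cdots\otimes m_n
\]
for the following positive current of bidimension $(1,1)$ on $\C^n$. A test
form is multiplied by $g(z_l)$ and integrated along the lines parallel to the
$l$th axis, and the result is integrated against the $m_k$. Applying $dd^c$ to
this current replaces $[g]$ by $dd^cg$.

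For $a\in\C^n$ with $|a|_\infty=\max_l|a_l|\leq1/2$, put
\[
S_a=\sum_{l=1}^n\omega'_{a_1}\otimes\cdots\otimes\omega'_{a_{l-1}}
\otimes[g_{a_l}]\otimes\delta_{a_{l+1}}\otimes\cdots\otimes\delta_{a_n},
\qquad
\pi_a=\omega'_{a_1}\otimes\cdots\otimes\omega'_{a_n}.
\]
Write $dd^cg_{a_l}=(\omega'_{a_l}-\delta_{a_l})+(\omega_{a_l}-\omega'_{a_l})$.
The terms coming from the first bracket telescope, and the others are positive.
Hence
\begin{equation}\label{eq:Sa}
dd^cS_a=\pi_a+\ell_a-\delta_a,\qquad \ell_a\geq0,\qquad
|\ell_a|=1-|\pi_a|\leq n\varepsilon .
\end{equation}
The measure $\pi_a$ is carried by $E^n$. If $a$ belongs to a compact set $A$,
then $S_a$ is supported in
\begin{equation}\label{eq:ZA}
Z(A)=\bigcup_{l=1}^n\big\{(e_1,\ldots,e_{l-1},\zeta,a_{l+1},\ldots,a_n):
e_k\in E,\ |\zeta|\leq2,\ a\in A\big\}.
\end{equation}
Note that $A\subset Z(A)$.

To smooth these currents, take a smooth radial probability measure $k$ on $\C$,
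supported in $\{|\zeta|\leq r\}$ with $r<1/2$. The function
$h=k*\log|\cdot|-\log|\cdot|$ is nonnegative and vanishes for $|\zeta|\geq r$.
Put
\begin{equation}\label{eq:R}
\kappa=k^{\otimes n},\qquad
R=\sum_{l=1}^nk^{\otimes(l-1)}\otimes[h]\otimes\delta_0^{\otimes(n-l)},
\qquad\text{so that}\quad dd^cR=\kappa-\delta_0 .
\end{equation}

\subsection{The global construction}
\begin{proof}[Proof of Proposition~\ref{prop:thin}]
In case (i), take $\psi$ from Lemma~\ref{lem:weight} and put $B=D_1$. In case
(ii), take $\psi=f_0$ from \eqref{eq:f0} and put $B=\varnothing$. In both cases
$0<\psi\leq1$, and $\psi$ has a positive Levi direction at every point outside
$B$.

\emph{Step 1: the set $Z$.}
At a point outside $B$, the vectors on which the Levi form of $\psi$ is
positive form a nonempty open set, which therefore contains a basis. So we can
choose charts $z^i$, $i\geq1$, with the following properties. The polydiscs
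$U_i=\{|z^i|_\infty\leq3\}$ are compact and locally finite. The smaller
polydiscs $U_i'=\{|z^i|_\infty<1/2\}$ cover $M\setminus B$. Finally,
\begin{equation}\label{eq:axes}
\frac{\partial^2\psi}{\partial z^i_l\,\partial\bar z^i_l}>0
\quad\text{on }U_i,\qquad l=1,\ldots,n .
\end{equation}
Take a smooth partition of unity $(\phi_i)_{i\geq0}$ with
$\supp\phi_0\subset B$ and $\supp\phi_i\subset U_i'$ for $i\geq1$. In case (ii)
we have $\phi_0=0$. Sums over $i$ below run over $i\geq1$.

By \eqref{eq:axes} there is $c_i>0$ such that, in the $i$th chart,
\begin{equation}\label{eq:ci}
\langle\kappa*S_a,dd^c\psi\rangle\geq c_i
\qquad(|a|_\infty\leq1/2)
\end{equation}
for every choice of $E$ and $k$. Indeed, all terms of $\kappa*S_a$ contribute
nonnegatively. The first term has full weight, and $g_{a_1}$ dominates the
Green function of the unit disc.

Now choose $E_i$ by Lemma~\ref{lem:cantor}, with $d=1/(2n)$ and
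$n\varepsilon\leq c_i/2$. Denote the associated objects in the $i$th chart by
$S_a^i$, $\pi_a^i$, $\ell_a^i$ and $Z_i(A)$. Put
\[
Y_i=(z^i)^{-1}(E_i^n),\qquad Y=\bigcup_iY_i,\qquad
Z=\bigcup_iZ_i(Y\cap\supp\phi_i).
\]
These are locally finite unions of compact sets. The set $Y\cap\supp\phi_i$ has
upper box dimension at most $nd$. By \eqref{eq:ZA}, the $i$th piece of $Z$ has
upper box dimension at most $(n-1)d+2+nd=3-1/(2n)$.

\emph{Step 2: the smoothing radii.}
Let $V\supset Z$ be open. Given radii $0<r_i<1/2$, let $Y'$ be the union of the
closed $r_j$-neighborhoods of the $Y_j$, each measured by $|z^j|_\infty$. We
choose the radii so that, for every $i$, the closed $r_i$-neighborhood of
\begin{equation}\label{eq:radii}
Z_i(Y'\cap\supp\phi_i)
\end{equation}
in the $i$th chart lies in $V$. This is possible. The $i$th condition involves
only those $r_j$ for which $U_j$ meets $U_i$. As these radii decrease to zero,
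the compact set in question decreases to $Z_i(Y\cap\supp\phi_i)\subset V$. Each
radius occurs in only finitely many conditions. Let $\kappa_i$ and $R_i$ be
given by \eqref{eq:R} with $r=r_i$.

\emph{Step 3: three operators.}
For a locally finite positive measure $\nu$ on $M$, define
\begin{gather*}
\Pi\nu=\sum_i\kappa_i*\int\pi_a^i\,\phi_i(a)\,d\nu(a),\qquad
\Lambda\nu=\sum_i\kappa_i*\int\ell_a^i\,\phi_i(a)\,d\nu(a),\\
\mathcal S\nu=\sum_i\Big(R_i*(\phi_i\nu)
+\kappa_i*\int S_a^i\,\phi_i(a)\,d\nu(a)\Big).
\end{gather*}
The $i$th terms are computed in the $i$th chart and are supported in $U_i$. The
measure $\Pi\nu$ is smooth and supported in $Y'$. If $\nu$ is smooth and
supported in $Y'$, then $\mathcal S\nu$ is a smooth semipositive
$(n-1,n-1)$-form, and Step~2 shows that its support lies in $V$.

Equations \eqref{eq:Sa} and \eqref{eq:R} give
\begin{equation}\label{eq:balance}
dd^c\mathcal S\nu=\Pi\nu-\nu+\Lambda\nu+\phi_0\nu .
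\end{equation}
Put $b=\sum_ic_i\phi_i$. The function $b+\phi_0$ is continuous and positive on
$M$. By the choice of $E_i$, and by \eqref{eq:axes} and \eqref{eq:ci},
\begin{equation}\label{eq:b}
|\Lambda\nu|\leq\frac12\int b\,d\nu,\qquad
\int b\,d\nu\leq\langle\mathcal S\nu,dd^c\psi\rangle ,
\end{equation}
where the second inequality is needed only for $\nu$ with compact support.

Let $\lambda$ be a compactly supported probability measure, and put
$\nu_m=\sum_{j=0}^{m-1}\Pi^j\lambda$. This measure has compact support, and
$\Pi\nu_m-\nu_m=\Pi^m\lambda-\lambda$. Testing \eqref{eq:balance} against the
constant $1$ gives
\[
|\Pi^m\lambda|+|\Lambda\nu_m|+\int\phi_0\,d\nu_m=1 .
\]
Testing it against $\psi$, and using $\psi\leq1$, gives
\begin{equation}\label{eq:main}
\int b\,d\nu_m+\int\psi\,d\lambda
\leq\int\psi\,d(\Pi^m\lambda)+|\Lambda\nu_m|+\int\phi_0\,d\nu_m\leq1 .
\end{equation}
Therefore $\nu_\lambda=\sum_{j\geq0}\Pi^j\lambda$ is locally finite and
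satisfies
\begin{equation}\label{eq:nulambda}
\int b\,d\nu_\lambda\leq1,\qquad\int\phi_0\,d\nu_\lambda\leq1,\qquad
\nu_\lambda=\lambda+\Pi\nu_\lambda .
\end{equation}

\emph{Step 4: case (ii).}
Let $\lambda$ be a smooth probability measure with compact support in $Y'$. By
\eqref{eq:nulambda}, $\nu_\lambda$ is smooth and supported in $Y'$. So
$\Theta=\mathcal S\nu_\lambda$ is a smooth semipositive form supported in $V$.
We have $dd^c\Theta=\Lambda\nu_\lambda-\lambda$ and
$|\Lambda\nu_\lambda|\leq1/2$. Hence $\Theta$ is outgoing.

\emph{Step 5: case (i).}
Take $\lambda=\delta_x$, write $\nu^x=\nu_\lambda$, and put
$M_x=\int\phi_0\,d\nu^x$. Since $\nu^x$ is locally finite, the mass of
$\Pi^m\delta_x$ on each compact set tends to zero. Its total mass is at most
one and $\psi$ vanishes at infinity, so $\int\psi\,d(\Pi^m\delta_x)\to0$.
Letting $m\to\infty$ in \eqref{eq:main} and using \eqref{eq:b}, we obtain
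\[
\frac12\int b\,d\nu^x+\psi(x)\leq M_x .
\]
Thus $M_x>0$ and $\int b\,d(\nu^x/M_x)\leq2$. In particular, the measures
$\nu^x/M_x$ have locally bounded mass, uniformly in $x$.

Let $x$ leave every compact set along a sequence for which $\nu^x/M_x$
converges vaguely to a measure $\nu$. As $\phi_0$ has compact support,
$\int\phi_0\,d\nu=1$. Also $\int b\,d\nu\leq2$. The transpose of $\Pi$
preserves the continuous functions with compact support, because the $U_i$ are
locally finite and $\pi_a^i$ is weakly continuous in $a$. We may therefore pass
to the limit in $\nu^x=\delta_x+\Pi\nu^x$, after division by $M_x$, and we get
$\nu=\Pi\nu$.

It follows that $\nu$ is smooth and supported in $Y'$. So $\Theta=\mathcal S\nu$
is a smooth semipositive form supported in $V$. By \eqref{eq:balance},
\[
dd^c\Theta=\Lambda\nu+\phi_0\nu\geq0 .
\]
By \eqref{eq:b}, the mass of this measure lies between $1$ and $2$. Hence
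$\Theta$ is incoming.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(b)]
Let $Z$ be the union of the two sets in Proposition~\ref{prop:thin}. Since
$3<2n-2$, Lemma~\ref{lem:negligible} shows that $Z$ is negligible. Apply
Proposition~\ref{prop:reduction}.
\end{proof}

\section{Positive solutions of the complex Laplace equation}\label{sec:positive}
A ray is negligible in every dimension $n\geq2$. We construct unbounded
solutions concentrated in thin tubes around rays.

For a real tangent vector $X$, let $\Lev_u(X)$ be the mean of the second
derivatives of $u$ in the directions $X$ and $JX$, computed in a holomorphic
chart. This is a positive multiple of the Levi form, and
\begin{equation}\label{eq:chain}
\Lev_{\theta(v)}(X)=\theta'(v)\Lev_v(X)
+\tfrac12\theta''(v)\big(dv(X)^2+dv(JX)^2\big).
\end{equation}

Fix a background Hermitian metric and a ray $\Gamma=\gamma([0,\infty))$. An
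orthonormal frame of the normal bundle gives tubular coordinates
$(t,y)\in\R\times\R^{2n-1}$ near $\gamma$, with $\gamma=\{y=0\}$. Put
$q=|y|^2$. Along $\gamma$, with unit tangent vector $T$, we have
$\Lev_q(X)=2|X|^2-\langle X,T\rangle^2-\langle JX,T\rangle^2$. Therefore
\begin{equation}\label{eq:q}
|X|^2\leq\Lev_q(X)\leq2|X|^2\qquad\text{along }\gamma .
\end{equation}

\begin{lemma}\label{lem:tube}
Every neighborhood $U$ of $\Gamma$ contains the support of a smooth unbounded
function $w\geq0$ whose Levi form, at each point of $M$, is either zero or has
eigenvalues of both signs.
\end{lemma}
\begin{proof}
For a smooth function $\delta(t)>0$, put
\[
\hat y=y/\delta(t),\qquad v=t-|\hat y|^2,\qquad
A=\{v\geq0\}=\{t\geq0,\ |y|\leq\delta(t)\sqrt t\}.
\]
Write $\epsilon=\delta+|\delta'|+|\delta''|$. Summing a partition of unity with
small coefficients, we can make $\epsilon$ smaller than any prescribed positive
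continuous function of $t$. For small $\epsilon\leq1$, the set $A$ is closed in
$M$ and lies in $U$. On $A$, differentiation of $v=t-\delta^{-2}q$ gives
\[
-\delta^2\Lev_v=\Lev_q|_{\gamma(t)}+O(\epsilon),\qquad
-\delta\,dv=2\sum_a\hat y_a\,dy_a+O(\epsilon).
\]
Here tensors are compared in the coordinates $(t,y)$. The implied constants are
locally bounded in $t$ and independent of $\delta$. The $dy_a$ are orthonormal
along $\gamma$. In view of \eqref{eq:q}, we can thus choose $\delta$ so that,
on $A$,
\begin{equation}\label{eq:tube}
0<-\Lev_v(X)\leq3\delta^{-2}|X|^2\quad(X\neq0),\qquad
|dv|\geq\delta^{-1}\quad\text{where }|\hat y|\geq1 .
\end{equation}

Since $(t,\hat y)$ are coordinates, $dv$ does not vanish. The continuous
function $K=6\delta^{-2}|dv|^{-2}$ on $A$ is at most $6$ where $|\hat y|\geq1$.
For every $c$, the set $A\cap\{|\hat y|\leq1,\ v\leq c\}$ is compact. Hence
there is a smooth $k\geq0$ on $[0,\infty)$ with $k(v)\geq K$ on $A$. Define a
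smooth convex function $\theta$ by
\[
\theta(s)=0\quad(s\leq0),\qquad
\theta'(s)=\exp\Big(-\frac1s+\int_0^sk\Big)\quad(s>0).
\]
Let $w=\theta(v)$ on $A$ and $w=0$ elsewhere. Then $w$ is smooth and is
unbounded on $\Gamma$. Its Levi form vanishes outside $\{v>0\}$.

At a point with $v>0$, there is $X\neq0$ with $dv(X)=dv(JX)=0$, because
$n\geq2$. For this vector $\Lev_w(X)<0$. On the other hand
$\theta''(v)>K\theta'(v)$. If $X$ is the unit gradient of $v$, then
\eqref{eq:chain} and \eqref{eq:tube} give
\[
\Lev_w(X)\geq-3\delta^{-2}\theta'(v)+\tfrac12\theta''(v)|dv|^2>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:psh}
If $P_{\alpha_0}$ is subcritical, there is a smooth bounded function $f$ on $M$
with $L_{\alpha_0}f>0$ everywhere, which is strictly plurisubharmonic near
$\Gamma$.
\end{lemma}
\begin{proof}
By \eqref{eq:q}, there is an open $U_1\supset\Gamma$ on which $q$ is strictly
plurisubharmonic and $q\leq1/10$. Take an open $U\supset\Gamma$ with
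$\overline U\subset U_1$. Let $v$ be given by Lemma~\ref{lem:small}(i) with
$Z=\Gamma$ and $\varepsilon=1/10$. With $f_0$ as in \eqref{eq:f0}, put
$f_1=f_0/10-v$. Then $L_{\alpha_0}f_1>0$ and $f_1\leq1/10$. Moreover
$f_1\leq-9/10$ near $\Gamma$, and $f_1\geq-1/10$ outside $U$.

Let $m(a,b)$ be a regularized maximum: a smooth convex function, nondecreasing
in each variable, with $m_a+m_b=1$, which equals $\max(a,b)$ when
$|a-b|\geq1/10$. Set $f=m(f_1,q-1/2)$ on $U_1$ and $f=f_1$ outside
$\overline U$. The two definitions agree on their overlap. The function $f$ is
bounded and equals $q-1/2$ near $\Gamma$. On $U_1$,
\[
L_{\alpha_0}f\geq m_aL_{\alpha_0}f_1+m_bL_{\alpha_0}q>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(a)]
Take $f$ from Lemma~\ref{lem:psh}, normalized so that $-1\leq f\leq0$. We
shrink $V$ so that $f$ is strictly plurisubharmonic on $V$. For a small smooth
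function $r(t)>0$, the sets $\{t\geq j,\ y=(r(t)/j,0,\ldots,0)\}$, $j\geq1$,
are pairwise disjoint rays in $V$ and form a locally finite family.
Lemma~\ref{lem:tube}, applied to these rays, gives functions $w_j$ whose
supports lie in $V$ and are pairwise disjoint and locally finite. Put
$w=\sum_jw_j$.

We claim that there is a metric $\alpha$, equal to $\alpha_0$ outside $V$, with
\begin{equation}\label{eq:cone}
|L_\alpha w|<L_\alpha f\qquad\text{on }M .
\end{equation}
Outside $\supp w$, the metric $\alpha_0$ satisfies \eqref{eq:cone}. At a point
of $\supp w$, the Levi form of $w$ is zero or indefinite, so its trace vanishes
for some metric. The Levi form of $f$ is positive definite there. That metric
therefore satisfies \eqref{eq:cone} on a neighborhood of the point, which we
take inside $V$. The inequality is convex in the inverse metric. Patching the
inverse metrics by a partition of unity proves the claim.

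The supports are disjoint, so $|L_\alpha w_j|\leq L_\alpha f$ for each $j$.
Thus $w_j+f$ is a subsolution and $w_j-f$ is a supersolution. The solution of
$L_\alpha u=0$ on $D_k$ with boundary values $w_j$ lies between them. Passing
to a subsequential limit, we obtain a solution $u_j$ on $M$ with
$|u_j-w_j|\leq1$. The solutions $u_j+2$ are positive. They are linearly
independent, since every nontrivial finite combination of the $w_j$ is
unbounded.
\end{proof}

\section{Complex surfaces}\label{sec:surfaces}
When $n=2$, the dimension bound in Proposition~\ref{prop:thin} does not make
$Z$ negligible. If $M$ lies in a larger surface, complex lines through a
boundary point can be used instead. In this section, \emph{polar} means of zero
Newtonian capacity in charts of $\C^2$, and of zero logarithmic capacity in
$\C$.

\begin{proposition}\label{prop:surface}
Let $M$ be a proper connected open subset of a connected complex surface $X$,
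and suppose that some $P_{\alpha_0}$ on $M$ is subcritical. Then some conformal
class on $M$ contains infinitely many linearly independent Gauduchon metrics.
\end{proposition}
\begin{proof}
Fix $p\in\partial M$, and let $(z,w)$ be coordinates centered at $p$.

\emph{Case 1: $\partial M$ is not polar.}
There is a coordinate ball $B$, with $p\notin\overline B$, which contains a
nonpolar compact set $F\subset\partial M$. Let $v$ be the equilibrium potential
of $F$ relative to $B$ for the Euclidean Laplacian. It is positive, bounded and
harmonic on $B\cap M$, and it tends to zero at $\partial B$. Take a smooth
convex nondecreasing $\theta$ which vanishes near zero but not on all of
$v(B\cap M)$. Extend $\theta(v)$ by zero to $M$. For large $C$, the function
$C-\theta(v)$ is a nonconstant positive supersolution for every metric on $M$
which is conformally Euclidean on $B\cap M$. All such metrics are therefore
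subcritical.

After a linear change of $(z,w)$, the bidisc $\{|z|,|w|\leq2\}$ lies in the
chart and misses $\overline B$, and $(1,0)\in M$. Choose $0<\varepsilon<1$ with
$(1,c)\in M$ for $|c|<\varepsilon$. Let $\theta_0$ be a smooth convex function
which vanishes on $(-\infty,-1/2]$, is affine on $[1/2,\infty)$, and has
$\theta_0''(0)>0$. For a nonzero smooth $(1,1)$-form $\beta\geq0$ with compact
support in $\{|c|<\varepsilon\}\subset\C$, put
\[
\Theta=\theta_0(-\log|z|)\,(w/z)^*\beta .
\]
This form extends smoothly by zero to $X\setminus\{p\}$. The form
$dd^c\Theta=dd^c\theta_0(-\log|z|)\wedge(w/z)^*\beta$ is nonnegative and has
compact support in $X\setminus\{p\}$. It is positive at the points $(1,c)$ with
$\beta(c)>0$. Hence $\Theta|_M$ is incoming.

Forms $\beta_j$ with disjoint supports give incoming forms $\Theta_j$ with
disjoint supports. Cutting off $\Theta_j$ near $\overline{D_j}$ makes these
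supports locally finite. Apply Lemma~\ref{lem:metric}, with a background metric
which is Euclidean on $B\cap M$. The resulting metric is subcritical, and
Proposition~\ref{prop:incoming} applies.

\emph{Case 2: $\partial M$ is polar.}
A closed polar set does not separate $X$, so $M=X\setminus\partial M$. A
compact set is polar exactly when there are test functions, at least one on the
set, with arbitrarily small $W^{1,2}$ norm. Use this in the coordinates
$(z,w/z)$ on $\{z\neq0\}$. By Fubini's theorem, almost every line $\{w=cz\}$
meets $\partial M$ in a polar subset of that line. We may assume that $c=0$ has
this property.

A polar set has zero length. So we can choose a small $r>0$ such that the
circle $\{|z|=r,\ w=0\}$ misses $\partial M$. The set
$E=\{|z|<r:(z,0)\in\partial M\}$ is then compact, polar and nonempty. By Evans'
theorem \cite[\S5.5]{Ransford}, there is a probability measure $\mu$ on $E$
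such that
\[
u(z)=-\int\log|z-e|\,d\mu(e)-C
\]
tends to $+\infty$ at $E$. The function $u$ is harmonic off $E$. Choose $C$ so
that $u<0$ for $|z|\geq r$. The set
\[
Z=\{(z,0):z\notin E,\ u(z)\geq0\}
\]
is closed in $M$, and it is negligible by Lemma~\ref{lem:negligible}. By
Proposition~\ref{prop:reduction}, it suffices to construct an incoming form
supported in a given open set $V$ with $Z\subset V\subset M$.

Take $k\geq0$ in $C_c^\infty((0,1))$ with integral one. For $s\geq0$, put
$\sigma_s=k(u-s)\,du\wedge d^cu$. This is a smooth semipositive form with
compact support in $\C\setminus E$, and its mass is one. To see the last point,
let $\theta''=k(\cdot-s)$ with $\theta=0$ on $(-\infty,0]$. Then $\theta(u)$
has compact support in $\C$ and $dd^c\theta(u)=\sigma_s-\mu$.

For $j\geq0$, put $s_j=j+1+2^j$. Let $\tau_j$ vanish outside $[j,s_j]$, equal
one at $j+1$, and be affine on $[j,j+1]$ and on $[j+1,s_j]$. Then
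$\theta_j=k*\tau_j$ is smooth and nonnegative, and
\[
dd^c\theta_j(u)=\sigma_j-(1+2^{-j})\sigma_{j+1}+2^{-j}\sigma_{s_j}.
\]
Choose a strictly decreasing sequence $r_j\to0$ such that the compact sets
\[
A_j=\{j\leq u(z)\leq s_j+1,\ |w|\leq r_j\}
\]
lie in $V$. They accumulate only on $E\times\{0\}$, so they are locally finite
in $M$. Let $\beta_j\geq0$ be a smooth rotation invariant $(1,1)$-form of mass
one in the variable $w$, supported in $\{r_{j+1}<|w|<r_j\}$. The logarithmic
potential $H_j(w)$ of $\beta_j-\beta_{j+1}$ is smooth and nonnegative, vanishes
for $|w|\geq r_j$, and satisfies $dd^cH_j=\beta_j-\beta_{j+1}$. Put
\[
\Theta=\sum_{j\geq0}\big(\theta_j(u)\,\beta_j+H_j\,\sigma_{j+1}\big).
\]
The $j$th term is semipositive and supported in $A_j$. When we apply $dd^c$,
the differences $\sigma_j\wedge\beta_j-\sigma_{j+1}\wedge\beta_{j+1}$
telescope, and we obtain
\[
dd^c\Theta=\sigma_0\wedge\beta_0
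+\sum_{j\geq0}2^{-j}(\sigma_{s_j}-\sigma_{j+1})\wedge\beta_j .
\]
This form is integrable and has integral one. Thus $\Theta$ is incoming.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \cite[Theorem~1.2]{Yin}, conditions (1) and (2) are equivalent and imply (3)
and (4), hence also (5). Suppose that (2) fails. Theorem~\ref{thm:local}(a)
shows that (4) fails. If $n\geq3$, Theorem~\ref{thm:local}(b) shows that (3)
and (5) fail. If $M$ is a proper open subset of a connected surface,
Proposition~\ref{prop:surface} shows that (3) fails.
\end{proof}

\section{Geometric applications}\label{sec:applications}
By Theorem~\ref{thm:main}, nonuniqueness can be established by exhibiting a
single function.

\begin{corollary}\label{cor:two}
Let $n\geq3$. Suppose that $M$ has a smooth real function whose Levi form has
at least two positive eigenvalues at every point. Then conditions (1)--(5) all
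fail.
\end{corollary}
\begin{proof}
Let $u$ be the function. At each point, a complex plane on which its Levi form
is positive contains a nonzero vector annihilated by $\partial u$. This vector
is a positive Levi direction for the negative function $-e^{-u}$. So (1) fails,
and Theorem~\ref{thm:main} applies.
\end{proof}

A line bundle is \emph{pseudoeffective} if it has a singular metric whose local
weights $\varphi$, defined by $|e|^2=e^{-\varphi}$ for holomorphic frames $e$,
are plurisubharmonic. We use the following theorem of Yang \cite{Yang}. If a
line bundle on a compact connected complex manifold is not pseudoeffective,
then its dual has a smooth metric whose curvature has a positive eigenvalue at
every point.

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
Put $M=\Tot(\mathcal E)$. If the rank is at least two, then $n\geq3$, and the
squared norm of a smooth bundle metric is strictly plurisubharmonic on each
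fiber. By Corollary~\ref{cor:two}, condition (3) fails.

Let $\mathcal E$ be a line bundle which is not pseudoeffective. By Yang's
theorem it has a smooth metric for which $-\varphi$ has a positive Levi
direction everywhere. Let $t=|w|^2e^{-\varphi}$ be the squared norm, where $w$
is the fiber coordinate, and put $f=-e^{-t}$. On the zero section, the fiber is
a positive Levi direction for $f$. Elsewhere, lift a positive Levi direction of
$-\varphi$ to a vector annihilated by $\partial t$. Since
$dd^c\log t=-dd^c\varphi$ and $f$ is a function of $\log t$ with positive
derivative, this lift is a positive Levi direction for $f$. So (1) fails. The
manifold $M$ is a proper open subset of $\PP(\mathcal E\oplus\mathcal O)$.
Hence Theorem~\ref{thm:main} applies in every dimension, and (3) fails.

Finally, let $\mathcal E$ be pseudoeffective, with plurisubharmonic weights
$\varphi$. Define $\Psi=\min\{0,\varphi-\log|w|^2\}$ off the zero section, and
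$\Psi=0$ on it. This function is nonpositive, upper semicontinuous, and finite
on a dense set. The weights are locally bounded above and the base is compact,
so each set $\{\Psi\geq-R\}$ with $R\geq0$ is compact. Outside the compact set
$\{\Psi=0\}$, the function $\Psi$ is plurisubharmonic. By
\cite[Lemma~6.1]{Yin}, the existence of a function with these properties forces
every positive smooth supersolution of every $P_\alpha$ to be constant. Thus
(2) holds, and so does (3).
\end{proof}

\end{document}
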